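# The exact semidegree threshold for cyclic triangle factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Molla asked for the least minimum semidegree that forces a large oriented graph on $n$ vertices to have a cyclic triangle factor or a divisibility barrier. The answer was known to lie between $4n/9-O(1)$ and $(1/2-c)n$ for an unspecified $c>0$. We prove that it is $8n/17$, and that for tournaments it is $7n/16$. Both results follow from one theorem, which is sharp for infinitely many $n$ at every admissible density of missing edges.

## 1. Introduction

An *oriented graph* is an orientation of a simple graph. Its minimum semidegree $\delta^0(G)$ is the least of all its indegrees and outdegrees. Throughout, *triangle* means cyclic triangle. A *tiling* is a family of vertex-disjoint triangles, and a *factor* is a tiling that covers every vertex.

For large oriented graphs, the semidegree threshold is known for Hamilton cycles ($3n/8$, Keevash, Kühn and Osthus [7]) and for factors of transitive triples ($7n/18$, Balogh, Lo and Molla [2]). For cyclic triangles there is an arithmetic obstruction.

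A *cyclic partition* of $G$ is a partition $(V_1,V_2,V_3)$ of its vertices into nonempty sets such that every arc between different parts goes from some $V_i$ to $V_{i+1}$, with indices modulo 3. Each triangle then lies in one part or meets all three. We say that $G$ has a *divisibility barrier* if $3\nmid |V(G)|$, or if $G$ has a cyclic partition whose part sizes are not all congruent modulo 3. In either case $G$ has no factor.

### Previous results

Cuckler [4] and Yuster [13] conjectured that every regular tournament of order divisible by 3 has a factor. Keevash and Sudakov [8] proved that, for some $c>0$, every large oriented graph with $\delta^0\ge(1/2-c)n$ has a tiling missing at most three vertices. Li and Molla [9] proved that, for some $c>0$, such a graph has a factor unless it has a divisibility barrier. This settled the conjecture for large $n$.

Li and Molla asked for the true threshold [9, Problem 1.6]: what is the least $\phi$ such that $\delta^0\ge(4/9+\phi)n$ forces a factor or a divisibility barrier? The value $4/9$ comes from a construction of Keevash and Sudakov, which uses the conjectured extremal graphs for the Caccetta–Häggkvist conjecture. Later work treats blow-ups of the triangle at semidegree $(1/2-o(1))n$ [3] and long cycles at semidegree $(3/8+o(1))n$ [10]. To my knowledge, neither bound for triangles had been improved.

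### New results

**Theorem 1.** *There is $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be an oriented graph on $n$ vertices in which each vertex is non-adjacent to at most $\mu$ other vertices. Suppose that*
$$\delta^0(G)\ \ge\ \frac{7(n-1)+9\mu}{16}.\tag{1}$$
*Then $G$ has a factor if and only if it has no divisibility barrier. In all cases $G$ has a tiling missing at most three vertices.*

Section 2 shows that lowering the right side of (1) by $1/2$ makes the theorem false. The examples there have $\mu/n$ approaching any prescribed value in $[0,1/17]$.

One may always take $\mu=n-1-2\delta^0(G)$, and for tournaments one may take $\mu=0$. This gives the following.

**Corollary 2.** *Let $G$ be a sufficiently large oriented graph on $n$ vertices with no divisibility barrier.*

1. *If $\delta^0(G)\ge 8(n-1)/17$, then $G$ has a factor. This is best possible for $n\equiv27\pmod{51}$.*
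2. *If $G$ is a tournament and $\delta^0(G)\ge7(n-1)/16$, then $G$ has a factor. This is best possible for $n\equiv9\pmod{48}$.*

So the answer to the problem of Li and Molla is
$$\phi=\frac8{17}-\frac49=\frac4{153}.$$
In particular, it does not depend on the Caccetta–Häggkvist conjecture.

### Outline

The proofs in [8, 9] rely on all vertices lying in almost the same number of triangles, which fails at our degrees. We use two new structural results instead, both valid for all $n$. Section 3 finds a fractional factor. Section 4 classifies the group-valued colourings in which every triangle sums to zero. Section 5 combines these with Han's lattice-based absorbing method [5]. Section 6 then reduces Theorem 1 to the analysis of a single exceptional vertex.

### Notation

We write $V=V(G)$, $N^\pm_S(v)=N^\pm(v)\cap S$ and $d^\pm_S(v)=|N^\pm_S(v)|$. Let
$$M(v)=V\setminus(N^+(v)\cup N^-(v)),$$
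so $v\in M(v)$. For an arc $u\to v$, let $T(uv)=N^+(v)\cap N^-(u)$ be the set of vertices that complete it to a triangle. We write $u\preceq v$ if $u=v$ or $u\to v$. For a function $f$ on $V$, put $f(S)=\sum_{v\in S}f(v)$.

## 2. The extremal construction

Let $p$ be odd, let $0\le\mu\le(p+1)/2$, and suppose that $n=8p+\mu+1$ is divisible by 3. Take the following disjoint pieces:

- regular tournaments $A$ and $B$ of order $3p$;
- regular tournaments $C^-$ and $C^+$ of order $p$;
- any tournament $C^0$ of order $\mu$;
- one further vertex $u$.

Put $C=C^-\cup C^+\cup C^0$, and add all arcs indicated by
$$A\to B\to C\to A,\qquad C^-\to C^+\to C^0\to C^-,\qquad A\cup C^-\to u\to B\cup C^+.$$
The only non-adjacent pairs are those between $u$ and $C^0$.

The indegrees in $A\cup C^-$ and the outdegrees in $B\cup C^+$ all equal $(7p-1)/2+\mu$, which is at most $4p$. All other semidegrees are at least $4p$. Hence
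$$\delta^0(G)=\frac{7p-1}2+\mu=\frac{7(n-1)+9\mu}{16}-\frac12 .$$

**There is no factor.** A triangle $T$ avoiding $u$ has $|T\cap A|\equiv|T\cap B|\pmod 3$. A triangle through $u$ has the form $u\to B\to C^-\to u$ or $u\to C^+\to A\to u$, so it has $|T\cap A|-|T\cap B|=\pm1$. A factor would contain exactly one triangle through $u$, which contradicts $|A|=|B|$.

**There is no cyclic partition.** In a cyclic partition, the parts containing two vertices of a triangle determine the part containing the third. So each of $A,B,C$ lies within a single part. The two kinds of triangle through $u$ put $u$ in the same part as $A$ and in the same part as $B$. That part then contains $C$ as well, a contradiction.

Taking $p\equiv3\pmod6$ and $\mu=(p+1)/2$ gives $\delta^0=\lceil8(n-1)/17\rceil-1$ for every $n\equiv27\pmod{51}$. Taking $p\equiv1\pmod 6$ and $\mu=0$ gives a tournament with $\delta^0=\lceil7(n-1)/16\rceil-1$ for every $n\equiv9\pmod{48}$. This proves the sharpness claims.

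The mechanism, a single vertex that can supply only some of the residues, also occurs in a hypergraph construction of Keevash, Knox and Mycroft [6, Construction 1.6].

## 3. Fractional factors

Call an oriented graph $G$ on $n$ vertices *dense* if there are real numbers $\delta,k,m$ with
$$n=2\delta+k,\qquad \delta^0(G)\ge\delta,\qquad |M(v)|\le m\le k\ \text{ for all }v,\qquad \delta\ge3.49k+4.5m .$$
For large $n$ this is slightly weaker than (1), as we check in Section 5. It is invariant under reversing all arcs.

**Convention for Sections 3 and 4.** The graph $G$ is dense, and we measure in units of $m$. That is, we divide $n,\delta,k$, all degrees and all sizes of vertex sets by $m$, and numbers of arcs by $m^2$. Thus
$$n=2\delta+k,\qquad |M(v)|\le1\le k,\qquad\delta\ge3.49k+4.5 .\tag{2}$$
In particular, every vertex has a neighbour in every set of size greater than 1.

A nonempty set $S$ spans at most $|S|^2/2$ arcs, so its average internal outdegree and indegree are at most $|S|/2$. We use this without comment. Also, inclusion–exclusion gives, for every arc $u\to v$,
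$$|T(uv)|\ \ge\ \big|V\setminus(N^-(u)\cup N^+(v))\big|-k.\tag{3}$$

A *fractional factor* is a nonnegative weighting of the triangles in which the triangles through each vertex have total weight 1.

**Theorem 3.** *Every dense oriented graph has a fractional factor.*

The proof needs three lemmas. Throughout this section put
$$c=k+3.92.$$

**Lemma 4.** *Let $X$ be a nonempty triangle-free set, and let $b$ have minimum outdegree in $G[X]$. Then $d^+_X(b)\le\sqrt{2|M(b)\cap X|}\le\sqrt2$. The same holds for indegrees.*

*Proof.* Let $S=N_X^+(b)$ and $M=M(b)\cap X$. Each vertex of $S$ has at least $|S|$ outneighbours in $X$, all in $S\cup M$. So at least $|S|^2/2$ arcs go from $S$ to $M$. It therefore suffices to show that $d_S^-(z)\le1$ for each $z\in M$.

Suppose that $I=N^-_S(z)$ has $|I|>1$. If $z\to j$ for some $j\in N_X^-(b)$, then $j$ is adjacent to some $i\in I$. Then $\{b,i,j\}$ or $\{z,i,j\}$ is a triangle, which is impossible. Hence $N_X^+(z)\subseteq(S\setminus I)\cup M$. This set is smaller than $S$, contrary to the choice of $b$. ∎

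**Lemma 5.** *Let $X$ be triangle-free and let $v\in X$. The set of vertices that form a triangle with $v$ and another vertex of $X$ has size at least $|X|-c$.*

*Proof.* Let $b$ have minimum outdegree in $X^+=\{x\in X:v\preceq x\}$, and put $y=|M(b)\cap X^+|$. Let $a$ have minimum indegree in $X^-=\{x\in X:x\preceq v,\ x\preceq b\}$, a set which contains $v$. By Lemma 4,
$$d^+_{X^+}(b)\le\sqrt{2y}\le y+\tfrac12,\qquad d^-_{X^-}(a)\le\sqrt2 .$$

Let $Y=N_X^-(a)\cup N^+_X(b)$. Since $X$ is triangle-free, $Y\cap N^+(v)\subseteq N^+_{X^+}(b)$. Similarly, a vertex of $Y\cap N^-(v)$ is not in $N^+(b)$, so it lies in $N^-_{X^-}(a)$ or in $M(b)\setminus X^+$. Therefore
$$|Y|\le|M(v)\cap X|+(y+\tfrac12)+\sqrt2+(1-y)\le|M(v)\cap X|+2.92 .$$

The set $Z=N^-(a)\cap N^+(b)$ is disjoint from $X$, because $a\preceq b$. Moreover
$$|Z|\ge2\delta-(n-|X|)-|Y|=|X|-k-|Y|.$$
Hence $|Z\setminus M(v)|\ge|X|-c$. For each $z\in Z\setminus M(v)$, either $a\to v\to z\to a$ or $v\to b\to z\to v$. ∎

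The next lemma is the main estimate.

**Lemma 6.** *Let $\emptyset\ne X\subseteq U\subseteq U'\subseteq V$. Suppose that there is no triangle $\{x,u,u'\}$ with $x\in X$, $u\in U$ and $u'\in U'$. Put $p=n-|U|$ and $q=n-|U'|$. Then*
$$p+q\ge2c\qquad\text{or}\qquad p+2q\ge2c+|X|.$$

*Proof.* Assume that $p+q<2c$.

**Step 1: degrees of vertices in $X$.** Let $v\in X$. If $S\subseteq N^+(v)$ sends no arc to $S'\subseteq N^-(v)$, then
$$|S|/2+|S'|\le\delta+k\qquad\text{and}\qquad|S|+|S'|/2\le\delta+k.\tag{4}$$
Indeed, if $S\neq\emptyset$, some vertex of $S$ has outdegree at most $n-|S|/2-|S'|$. If $S=\emptyset$, use $|S'|\le n-\delta$. The second inequality is symmetric.

We may apply (4) to the pairs $(N^+_U(v),N^-_{U'}(v))$ and $(N^+_{U'}(v),N^-_U(v))$. Adding the first inequality for the first pair to the second inequality for the second pair gives
$$(n-p-1)/2+(n-q-1)\le2\delta+2k.$$
Thus $p/2+q\ge\delta-k/2-3/2$, and so
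$$p+q/2=\tfrac32(p+q)-(p/2+q)<3c-\delta+k/2+3/2 .$$

Write $d^+_{U'}(v)=\delta-q+e$, where $e\ge0$. By (4), $d_U^-(v)\le\delta+k-d^+_{U'}(v)/2$. Hence
$$\begin{aligned}d_U^+(v)\ \ge\ n-p-1-d_U^-(v)\ &\ge\ \tfrac32\delta-1-(p+q/2)+e/2\\ &>\ 2.5\delta-3.5k-14.26+e/2 .\end{aligned}$$
By (2), $2.5\delta-3.5k-14.26\ge5.225k-3.01>2.2$. Therefore
$$d^+_U(v)>2.2+e/2.\tag{5}$$
The analogous statement holds for indegrees.

**Step 2: an extremal pair.** Choose $a\preceq b$ in $X$ to minimise $d^-_{U'}(a)+d^+_{U'}(b)$. The sets $R'=N^+_{U'}(b)$ and $L'=N^-_{U'}(a)$ are disjoint by hypothesis. Put $R=R'\cap U$ and $L=L'\cap U$, and define
$$\begin{aligned}
\rho_+&=|R|,& e_+&=|R'|-\delta+q,& s_+&=|R\cap X\cap N^+(a)|,& h_+&=|R'\cap M(a)|,\\
\rho_-&=|L|,& e_-&=|L'|-\delta+q,& s_-&=|L\cap X\cap N^-(b)|,& h_-&=|L'\cap M(b)|.
\end{aligned}$$
The set $U'\setminus(R'\cup L')$ has size $\omega=k+q-e_+-e_-$. We have
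$$|U|\le\rho_++\rho_-+\omega,\qquad|X|\le s_++s_-+h_++h_-+\omega.\tag{6}$$
Finally put
$$g_\pm=1-h_\mp/2,\qquad\lambda_\pm=(\rho_\pm+s_\pm)/2-e_\pm-g_\pm .$$
Averaging the two inequalities in (6) gives
$$(n-p+|X|)/2\le\lambda_++\lambda_-+2+k+q.$$
We will show that $\lambda_++\lambda_-\le0.57$. This proves the lemma, since then (2) gives
$$p/2+q-|X|/2\ \ge\ \delta-k/2-2.57\ \ge\ 2.99k+1.93\ \ge\ c .$$

**Step 3: bounding $\lambda_\pm$.** We estimate $\Sigma=\sum_{z\in R}d^+_{U'}(z)$, the number of arcs from $R$ to $U'$, in two ways.

All these arcs end in $R'\cup M(b)$. The set $R\cap N^+(a)$ has size at least $\rho_+-1$, which is at least $\rho_+/2$ by (5). It sends no arc to $L'\cap M(b)$. Hence
$$\Sigma\le\rho_+|R'|-\rho_+^2/2+\rho_+g_+ .$$

On the other hand, every $z\in R$ has $d^+_{U'}(z)\ge\delta-q=|R'|-e_+$. If $z\in R\cap X\cap N^+(a)$, then the minimality of $(a,b)$ gives $d^+_{U'}(z)\ge|R'|$. Hence
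$$\Sigma\ge\rho_+|R'|-(\rho_+-s_+)e_+.$$

The same argument applies to $L$. Dropping the subscript, we obtain for either sign
$$(\rho-s)e\ge\rho(\rho/2-g)>0 .$$
So $e>0$. Put $\tau=\rho-2e$. Substituting the resulting upper bound on $s$ into the definition of $\lambda$ gives
$$\lambda\le\rho-e-g-\frac{\rho(\rho-2g)}{4e}=\frac{\tau(2g-\tau)}{4e}.$$

Suppose that $\lambda>0$. Then $0<\tau<2$ and $\lambda\le\tau(2-\tau)/(4e)$. We use the inequalities
$$\tau(2-\tau)\le1.1\,(2.2-\tau),\qquad\tau(2-\tau)\le0.6\,(3-\tau),$$
both of which hold because the corresponding quadratics have negative discriminant.

By (5), $e>\frac23(2.2-\tau)$. So the first inequality gives $\lambda\le\frac38\cdot1.1=0.4125$ for both signs. Next, by (6) and (2),
$$(\rho_+-e_+)+(\rho_--e_-)\ge2\delta-p-q>2\delta-2c>6 .$$
So for at least one sign $\rho-e>3$, that is, $e>3-\tau$. For that sign the second inequality gives $\lambda\le0.15$. Thus $\lambda_++\lambda_-\le0.5625$. ∎

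*Proof of Theorem 3.* Suppose there is no fractional factor. By Farkas' lemma there is $f:V\to\mathbb Z$ with $f(T)\ge0$ for every triangle $T$ and $f(V)<0$. Let $v$ minimise $f$, with $f(v)=-N$. Put
$$P_j=|\{z:f(z)\ge j\}|,\qquad X_j=\{z:f(z)\le-j\}.$$
After multiplying $f$ by a large integer, we may assume that
$$\sum_{j\ge1}P_j-\sum_{j=1}^N|X_j|<-2c.\tag{7}$$

For $1\le j\le N$, the set $X_j$ is triangle-free and contains $v$. Lemma 5 gives
$$P_{N+j}\ge\max(|X_j|-c,\,0).\tag{8}$$

We claim that, for integers $1\le\alpha\le\beta+1$ with $\alpha+\beta-1\le N$,
$$\sum_{j=\alpha}^{\beta}P_j\ \ge\ \sum_{j=2\alpha-1}^{\alpha+\beta-1}\min(|X_j|,c)\ -\ 2c.\tag{9}$$
Both sums have $\beta-\alpha+1$ terms, and we induct on this number. The claim is trivial if there are at most two terms. Otherwise put $t=\alpha+\beta-1$, and take
$$X=X_t,\qquad U=\{f<\alpha\},\qquad U'=\{f<\beta\}.$$
Lemma 6 applies, because a triangle of the forbidden kind would have $f$-sum at most $-t+(\alpha-1)+(\beta-1)<0$.

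- If $P_\alpha+P_\beta\ge2c$, then (9) follows from the claim for $(\alpha+1,\beta-1)$.
- Otherwise $P_\alpha+P_{\beta-1}+P_\beta\ge P_\alpha+2P_\beta\ge2c+|X_t|$. Then (9) follows from the claim for $(\alpha+1,\beta-2)$.

Now take (9) with $(\alpha,\beta)=(1,N)$ and add (8) for $j=1,\dots,N$. The result contradicts (7). ∎

## 4. Zero-sum colourings

We keep the convention of Section 3. A map $\chi$ from $V$ to an abelian group is a *zero-sum colouring* if $\chi(T)=0$ for every triangle $T$.

**Theorem 7.** *Let $\chi$ be a non-constant zero-sum colouring of a dense oriented graph. Then $\chi$ has exactly three colour classes, and they form a cyclic partition. The three colours sum to zero, and $3\chi(v)=0$ for all $v$.*

We first record a bound on sizes. Suppose $(L,B,R)$ is a partition of $V$ with $L,R\neq\emptyset$, no arcs from $B$ to $L$, and no arcs from $R$ to $B$. Averaging indegrees over $L$ and outdegrees over $R$ gives $|L|/2+|R|\ge\delta$ and $|L|+|R|/2\ge\delta$. Hence
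$$|B|\le n-4\delta/3=2\delta/3+k.\tag{10}$$

Call a set $B$ *closed* if no triangle has exactly two vertices in $B$.

**Lemma 8.** *Let $B\ne V$ be closed, with $|B|\ge n/3$. Then $V\setminus B$ has a partition into nonempty sets $L,R$ with no arcs from $B$ to $L$ and none from $R$ to $B$. In particular, (10) holds.*

*Proof.* Let $b=|B|$. By (2), $b\ge2.66k+3$. For an arc $w\to w'$ in $B$, the sets $N^-(w)\setminus B$ and $N^+(w')\setminus B$ are disjoint. Hence
$$d_B^-(w)+d_B^+(w')\ge2\delta-(n-b)=b-k.\tag{11}$$

Suppose that for some $z\notin B$ both $P=N_B^-(z)$ and $Q=N^+_B(z)$ are nonempty. Put $M=M(z)\cap B$. There are no arcs from $Q$ to $P$, and $|P|+|Q|\ge b-1\ge4.66$. By symmetry assume $|P|\le|Q|$.

**Case 1: $|P|\ge3/2$.** Then $(|P|-1)(|Q|-1)\ge1$, that is, $1/|P|+1/|Q|\le1$.

Consider a nonempty $P'\subseteq P$. If $|P'|>1$, every vertex of $Q$ receives an arc from $P'$. Otherwise, the proportion of $Q$ that does so is at least $1-1/|Q|\ge|P'|/|P|$. By the weighted form of Hall's theorem, there is a probability distribution on the arcs from $P$ to $Q$ whose two marginals are uniform. Averaging (11) over it gives
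$$b-k\le(|P|+|Q|)/2+2|M|\le b/2+3/2 .$$
So $b\le2k+3$, a contradiction.

**Case 2: $|P|<3/2$.** Choose $x\in P$ with $d^-_B(x)\le|P|/2+|M|$. Put $Q_1=N_Q^+(x)$ and $Q_0=Q\setminus Q_1$. Then $Q_0\subseteq M(x)$, so $|Q_0|\le1$ and $|Q_1|>2$. By (11), every $y\in Q_1$ satisfies
$$d^+_B(y)\ge b-k-|P|/2-|M|,\qquad\text{and hence}\qquad d_B^-(y)\le k+|P|/2+|M| .$$
The outneighbours of $y$ in $B$ lie in $Q_1\cup Q_0\cup M$. So the average of $d^+_{Q_0}(y)$ over $y\in Q_1$ is at least
$$\begin{aligned}b-k-|P|/2-2|M|-|Q_1|/2&=b/2-k-\tfrac32|M|+|Q_0|/2\\&\ge0.33+|Q_0|/2\ \ge\ 0.83|Q_0| .\end{aligned}$$
In particular $Q_0\ne\emptyset$. By averaging over $Q_0$, some $w\in Q_0$ has
$$d^+_{Q_0}(w)+|Q_1\setminus N^-(w)|\le|Q_0|/2+0.17|Q_1|<|Q_1| .$$
So $w$ has an inneighbour $y\in Q_1$. Applying (11) to $y\to w$ gives
$$b-k\le\big(k+|P|/2+|M|\big)+\big(|M|+|Q_0|/2+0.17|Q_1|\big).$$
Substituting $|Q_1|=b-|P|-|M|-|Q_0|$, we get
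$$0.83b-2k\le0.33|P|+1.83|M|+0.33|Q_0|\le2.655 .$$
But $0.83b-2k\ge0.83(2.66k+3)-2k>2.69$, a contradiction.

So no such $z$ exists. Let $L$ be the set of vertices outside $B$ with no inneighbour in $B$, and let $R=V\setminus(B\cup L)$. No vertex of $R$ has an outneighbour in $B$. If $R$ were empty, some vertex of $L$ would have indegree at most $|L|/2\le n/3<\delta$. Similarly $L\ne\emptyset$. ∎

**Lemma 9.** *Let $\chi$ be a zero-sum colouring, let $v\in V$, and let $S=\{x\in N^+(v):\chi(x)\ne\chi(v)\}$. If $|S|>3(k+1)$, then $S$ is monochromatic.*

*Proof.* Call $x\in S$ *long* if $|S\setminus N^+(x)|>k+1$. By averaging, the vertices of $S$ that are not long form a set of size at most $2(k+1)$. So the long vertices form a set of size greater than $k+1\ge2$.

Suppose $x\to x'$, where $x,x'\in S$ and $x'$ is long. By (3), $|T(vx')|>1$, so some $y\in T(vx')$ is adjacent to $x$. If $y\to x$, then the triangles $xx'y$ and $vx'y$ give $\chi(x)=\chi(v)$, which is false. So $x\to y$, and the triangles $vxy$ and $vx'y$ give $\chi(x)=\chi(x')$.

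Any two long vertices have a common long neighbour, so all long vertices have the same colour. A vertex of $S$ of another colour would have no long outneighbour. It would then be long itself, a contradiction. ∎

*Proof of Theorem 7.* If a colour class contains a triangle, then its colour $\gamma$ satisfies $3\gamma=0$, and so the class is closed. We first show that every class contains a triangle.

Call a class *big* if its size is at least $\delta-\sqrt2$. By (2),
$$\delta-\sqrt2>3(k+1)\qquad\text{and}\qquad\delta-\sqrt2>2\delta/3+k>n/3 .$$
So there are at most two big classes. By Lemma 8 they are not closed, and hence they are triangle-free.

Let $A$ be any triangle-free class. By Lemma 4 it has a vertex $v_A$ with $d^+_A(v_A)\le\sqrt2$. By Lemma 9, $N^+(v_A)\setminus A$ lies in a single class, which is big. Applying this twice, we see that if any class is triangle-free, then there are exactly two big classes $B$ and $C$. Moreover, both $N^+(v_B)$ and $N^+(v_C)$ lie in $B\cup C$.

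The set $Y=N^-_B(v_B)$ has size at least $\delta-2\sqrt2-1>2k$. Choose $u\in Y$ with $d_Y^-(u)\le|Y|/2$. By (3), $T(uv_B)\ne\emptyset$. Since $B$ is triangle-free, this set lies in $C$. So the colours $\beta$ of $B$ and $\gamma$ of $C$ satisfy $2\beta+\gamma=0$. Symmetrically $2\gamma+\beta=0$. Hence $\beta=\gamma$, a contradiction.

Thus $3\chi(v)=0$ for all $v$, and the colours generate a vector space over $\mathbb Z_3$. Composing $\chi$ with a suitable linear functional gives a non-constant zero-sum colouring $\psi:V\to\mathbb Z_3$. Its largest class $B$, of colour $\beta$ say, is closed and has size at least $n/3$. Take $L$ and $R$ from Lemma 8.

If $r\in R$, $l\in L$ and $r\to l$, then a common neighbour of $r$ and $l$ in $B$ completes a triangle. So $\psi(r)+\psi(l)=-\beta$.

Suppose instead that $l\to r$. The sets $N^-(l)$ and $N^+(r)$ lie in $L\cup R$, which has size at most $2n/3<2\delta$. So $l\to r$ lies in a triangle inside $L\cup R$. This triangle contains an arc from $R$ to $L$, so its remaining vertex has colour $\beta$. That is impossible, as the vertex is outside $B$. Hence $(L,B,R)$ is a cyclic partition.

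By (10), applied to each part, every part has size at least $2\delta/3-k>3$. So for any two vertices in one part, we can greedily find an arc between the other two parts that forms a triangle with each of them. Thus $\chi$ is constant on each part. The three values sum to zero and are annihilated by 3. If two were equal, all three would be, so they are distinct. ∎

## 5. Absorption

We return to ordinary cardinalities. From now on $G$ satisfies the hypothesis of Theorem 1, and $n$ is large. We may take $\mu$ to be as small as possible. Put
$$m=\mu+1,\qquad\delta=\frac{7(n-1)+9\mu}{16},\qquad k=n-2\delta,\qquad\eta=10^{-5}.$$
Then
$$|M(v)|\le m\le k,\qquad\delta=3.5k+4.5m-8,\qquad k\ge n/17,\qquad\delta\ge0.43n.\tag{12}$$

**Observation 10.** *Delete from $G$ at most $\eta n$ vertices, and then at most $\eta n$ arcs at each remaining vertex. The resulting graph $G'$ is dense.*

*Proof.* Take $\delta'=\delta-2\eta n$, $m'=m+\eta n$ and $k'=|V(G')|-2\delta'$. Then $m'\le k'\le k+4\eta n$, and
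$$\delta'-3.49k'-4.5m'\ge0.01k-8-21\eta n>0.\qquad∎$$

Following Lo and Markström [11], call $u$ and $v$ *$(\beta,\ell)$-reachable* if there are at least $\beta n^{3\ell-1}$ sets $S$ of size $3\ell-1$ such that both $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ have factors. We call these *linking sets*.

We use three known results.

* **Pippenger's theorem** (see [1]). For every $\varepsilon>0$ there are $\zeta>0$ and $D_0$ such that the following holds for $n>D>D_0$. Every $n$-vertex 3-uniform hypergraph with all degrees $(1\pm\zeta)D$ and all codegrees less than $\zeta D$ has a matching missing at most $\varepsilon n$ vertices.
* **The triangle removal lemma** [12]. For every $\varepsilon>0$ there is $\xi>0$ such that every $n$-vertex undirected graph with at most $\xi n^3$ copies of $K_3$ can be made $K_3$-free by deleting at most $\varepsilon n^2$ edges.
* **Han's partition lemma** [5, Lemma 3.8], applied to the hypergraph of triangles. Let $\sigma,\sigma'>0$, and let $\alpha>0$ be sufficiently small. There are $\beta>0$ and $\ell$ such that the following holds for large $n$. Suppose each vertex lies in at least $\sigma\binom{n-1}2$ triangles and is $(\alpha,1)$-reachable to at least $\sigma'n$ vertices. Then $V$ has a partition into parts of size at least $(\sigma'-\alpha)n$ such that any two vertices in the same part are $(\beta,\ell)$-reachable.

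**Lemma 11.** *Fix $\varepsilon>0$. If $n$ is large and $|W|\le\eta n$, then $G-W$ has a tiling missing at most $\varepsilon n$ vertices.*

*Proof.* Let $K=\lfloor\sqrt n\rfloor$. We choose $K$ fractional factors of $G-W$ in turn. The *load* of an arc is the total weight so far of the triangles containing it. Before each choice, delete all arcs of load greater than 1. The loads at a vertex sum to at most $2K$, so at most $2K$ arcs are deleted there. By Observation 10 and Theorem 3, the next fractional factor exists.

The sum $w$ of these fractional factors gives weight $K$ to each vertex and load at most 2 to each arc. Keep each triangle $T$ independently with probability $w(T)/2$. By Chernoff's bound, with high probability all degrees in the resulting hypergraph are $(1+o(1))K/2$ and all codegrees are at most $\log^2n$. Now apply Pippenger's theorem. ∎

**Lemma 12.** *Each vertex $v$ lies in at least $n^2/30$ triangles and is $(10^{-4},1)$-reachable to at least $n/1000$ vertices.*

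*Proof.* By symmetry assume $d^+(v)\le n/2$. Let $E$ be the set of arcs from $N^+(v)$ to $N^-(v)$. By (12),
$$|E|\ge d^+(v)\big(\delta-d^+(v)/2-m\big)\ge\delta(\delta-n/4-m)\ge1.49\,\delta k\ge n^2/30 .$$

For $xy\in E$, put $Y_x=N^+(x)\cap N^-(v)$ and $X_y=N^-(y)\cap N^+(v)$. The sets $Y_x\setminus N^+(y)$ and $X_y\setminus N^-(x)$ are disjoint, and both avoid $N^-(x)\cup N^+(y)$. By (3) and the Cauchy–Schwarz inequality,
$$\begin{aligned}\sum_{xy\in E}\big(|T(xy)|+k\big)&\ge\frac12\sum_x|Y_x|^2+\frac12\sum_y|X_y|^2\\&\ge\frac{|E|^2}2\Big(\frac1{d^+(v)}+\frac1{d^-(v)}\Big)\ge\frac{2|E|^2}n\ge1.28\,k|E| .\end{aligned}$$
Hence $\sum_{xy\in E}|T(xy)|\ge0.28\,k|E|\ge n^3/2000$.

A vertex $u\neq v$ contributes to this sum the number of linking pairs for $u$ and $v$. No vertex contributes more than $|E|\le n^2/4$. So at least $n/1000$ vertices $u\ne v$ contribute at least $10^{-4}n^2$. ∎

**Proposition 13.** *There is a map $\psi:V\to\mathbb Z_3$ with the following two properties.*

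1. *Either $\psi$ is identically zero, or it takes each value at least $n/2000$ times.*
2. *If $|W|\le6$, $3\mid n-|W|$ and $\psi(V\setminus W)=0$, then $G-W$ has a factor.*

*Proof.* By Lemma 12 and Han's lemma, there are absolute constants $\beta,\ell$ and a partition $V_1,\dots,V_d$ into parts of size at least $n/2000$, such that vertices in the same part are $(\beta,\ell)$-reachable.

**The colouring.** Write $\mathbf i(S)=(|S\cap V_1|,\dots,|S\cap V_d|)$. Fix a sufficiently small absolute constant $\xi>0$. Call a vector *robust* if it equals $\mathbf i(T)$ for at least $\xi n^3$ triangles $T$. Let $\Lambda\le\mathbb Z^d$ be generated by the robust vectors. Put $\Gamma=\mathbb Z^d/\Lambda$ and $\chi(v)=\mathbf i(\{v\})+\Lambda$.

For each ordered triple $(i,j,l)$ whose index vector is not robust, form a tripartite graph on disjoint copies of $V_i,V_j,V_l$. Its edges are the arcs from $V_i$ to $V_j$, from $V_j$ to $V_l$, and from $V_l$ to $V_i$. It has at most $3\xi n^3$ copies of $K_3$. By the removal lemma, deleting at most $\eta^2n^2/2$ arcs of $G$ in total destroys all triangles with non-robust vectors.

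Now delete the vertices that lost more than $\eta n$ arcs. There are at most $\eta n$ of them. The remaining graph is dense, it meets every $V_i$, and $\chi$ is a zero-sum colouring of it. By Theorem 7 there are two possibilities.

- The colouring $\chi$ is constant. Its value is annihilated by 3, since a dense graph contains a triangle. Put $\psi=0$.
- The values of $\chi$ are $\gamma,\gamma+g,\gamma+2g$, where $3\gamma=3g=0$ and $g\ne0$. Define $\psi$ by $\chi(v)=\gamma+\psi(v)g$.

In both cases property 1 holds, $|\Gamma|\le9$, and every $W$ as in property 2 has $\chi(V\setminus W)=0$. Fix such a $W$.

**Absorbers.** Call $S$ a *block* if $1\le|S|\le9$ and $\chi(S)=0$. Its size is divisible by 3, since $\mathbf i(S)\in\Lambda$. An *absorber* for $S$ is a set $A$, disjoint from $S$, such that $G[A]$ and $G[A\cup S]$ both have factors.

For each block $S$ there are lists $I,I'$ of robust vectors with
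$$\mathbf i(S)+\sum_{\mathbf v\in I}\mathbf v=\sum_{\mathbf v\in I'}\mathbf v .$$
Their lengths can be bounded by an absolute constant, since there are only finitely many possibilities for $d$, the set of robust vectors, and $\mathbf i(S)$.

Choose tilings $\mathcal T$ and $\mathcal T'$ with these index vectors, disjoint from each other and from $S$. Match the vertices of $S\cup V(\mathcal T)$ to those of $V(\mathcal T')$ so that matched vertices lie in the same part. For each matched pair, choose a linking set disjoint from everything chosen so far. Let $A$ be the union of $V(\mathcal T)$, $V(\mathcal T')$ and the linking sets.

To tile $A$, use $\mathcal T$ and join each linking set to its vertex in $V(\mathcal T')$. To tile $A\cup S$, use $\mathcal T'$ and join each linking set to its other vertex. So $A$ is an absorber for $S$. By adding further disjoint triangles, we may give all these absorbers the same absolute size $a$. Counting the choices shows that every block has at least $\nu n^a$ absorbers of size $a$, for an absolute constant $\nu>0$.

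Choose $\lfloor\theta n\rfloor$ sets of size $a$ independently and uniformly at random, where $\theta>0$ is small compared with $\nu/a^2$ and $\eta/a$. By Chernoff's and Markov's inequalities, with positive probability every block has at least $\nu\theta n/2$ absorbers among them, and at most $a^2\theta^2n$ pairs of them intersect.

Discard the members of intersecting pairs, the sets meeting $W$, and the sets with no factor. We obtain a disjoint family $\mathcal A$ containing at least $\kappa n$ absorbers for every block, where $\kappa=\nu\theta/4$. Together with $W$, it covers at most $\eta n$ vertices.

**Completing the factor.** By Lemma 11, tile all but at most $\kappa n$ of the vertices outside $W$ and the members of $\mathcal A$.

Any nine elements of $\Gamma$ have a nonempty zero-sum subsequence, by the pigeonhole principle on partial sums. Apply this repeatedly to the $\chi$-sums of the triangles of this tiling and of the members of $\mathcal A$. After releasing at most eight of these sets, the rest have total sum zero.

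The uncovered part of $V\setminus W$ now has $\chi$-sum zero and size at most $\kappa n+8a$. By the same fact, it splits into at most $(\kappa n+8a)/3\le\kappa n-8$ blocks. Absorb them into distinct remaining members of $\mathcal A$, and tile each unused member by itself. This gives a factor of $G-W$. ∎

## 6. Proof of Theorem 1

Take $\psi$ from Proposition 13. There is a set $W$ with $|W|\le3$, $|W|\equiv n\pmod 3$ and $\psi(W)=\psi(V)$. Then $G-W$ has a factor, which proves the last assertion of the theorem.

A divisibility barrier excludes a factor. So suppose, for a contradiction, that $G$ has neither. Then $3\mid n$, and $r=\psi(V)$ is nonzero by Proposition 13. In particular $\psi$ takes each value many times.

Call $\psi(T)$ the *residue* of a triangle $T$. Since $-2r=r$, Proposition 13 gives:

> $(*)$ No triangle has residue $r$, and any two triangles of residue $-r$ intersect.

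**Step 1: a cyclic partition of almost all of $G$.** By $(*)$, some set $F_0$ of at most three vertices meets every triangle of nonzero residue. By Observation 10 and Theorem 7, the classes of $\psi$ form a cyclic partition of $G-F_0$. Choose a minimal $F\subseteq F_0$ such that this partition extends to a cyclic partition of $G-F$. Let $\psi'$ be the corresponding colouring of $G-F$, agreeing with $\psi$ outside $F_0$. It is a zero-sum colouring.

We check that $\psi'=\psi$ on $V\setminus F$. Let $u\in F_0\setminus F$, and pick $u'\notin F_0$ with $\psi(u')=\psi(u)$. Add one, two or three vertices from outside $F_0$ to $F\cup\{u'\}$ to obtain a set $W$ with $|W|\in\{3,6\}$ and $\psi(V\setminus W)=0$. Put $W'=(W\setminus\{u'\})\cup\{u\}$. Both $G-W$ and $G-W'$ have factors, so $\psi'(V\setminus W)=\psi'(V\setminus W')=0$. Hence $\psi'(u)=\psi'(u')=\psi(u)$.

If $F=\emptyset$, the partition is a divisibility barrier, because $\psi(V)\ne0$. So $1\le|F|\le3$.

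The argument for (10), applied in $G-F$, shows that each part has size at most $2\delta/3+k+4$. Each part therefore has size at least $2\delta/3-k-11$. By (12), for large $n$ every part $P$ satisfies
$$3m+20\le|P|\le\delta-m-20.\tag{13}$$

**Step 2: the exceptional vertices.** Let $u\in F$. Label the parts $A,B,C$ in cyclic order so that $C$ has colour $\psi(u)-r$. Write $A^\pm=N^\pm_A(u)$, and define $B^\pm$ and $C^\pm$ likewise. Put $C^0=C\cap M(u)$.

An arc from $A^+$ to $B^-$, or from $C^+$ to $C^-$, would form a triangle of residue $r$ with $u$. So there are no such arcs. In particular,
$$|A^+|>m\ \Rightarrow\ B^-=\emptyset,\qquad\quad|B^-|>m\ \Rightarrow\ A^+=\emptyset.\tag{14}$$

If $C^+=\emptyset$, then $|A^+|\ge\delta-|B|-2>m$, so $B^-=\emptyset$. Then $u$ can be added to $A$, contrary to the minimality of $F$. Symmetrically, if $C^-=\emptyset$, then $A^+=\emptyset$ and $u$ can be added to $B$. Hence $C^+$ and $C^-$ are both nonempty.

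Averaging indegrees over $C^-$ and outdegrees over $C^+$ gives
$$\begin{aligned}\delta&\le|B|+|C^0|+\tfrac12(|C^-|-1)+|F|-1,\\ \delta&\le|A|+|C^0|+\tfrac12(|C^+|-1)+|F|-1.\end{aligned}\tag{15}$$
By (13), it follows that $|C^-|,|C^+|\ge10$.

We also have $|B^+|\ge m+10$. Indeed, if $|B^-|\le m$, then $|B^+|\ge|B|-2m$. Otherwise $A^+=\emptyset$ by (14), and $|B^+|\ge\delta-|C|-2$. Either way (13) gives the bound. Similarly $|A^-|\ge m+10$.

So there are triangles of both forms
$$u\to B^+\to C^-\to u\qquad\text{and}\qquad u\to C^+\to A^-\to u$$
avoiding any two prescribed vertices of $V\setminus F$. Their residues are the two elements of $\mathbb Z_3$ other than $r$, so one of them is $-r$.

This holds for every $u\in F$. If $|F|\ge2$, we obtain two disjoint triangles of residue $-r$, contradicting $(*)$. Thus $F=\{u\}$.

**Step 3: the final count.** Put $s=|A|+|B|$, $t=|C^-|+|C^+|$ and $q=|C^0|$. Then $s+t+q=n-1$ and $q\le\mu$. Adding the inequalities in (15) gives
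$$2\delta\le s+t/2+2q-1.\tag{16}$$
Averaging indegrees over $A$ gives $\delta\le\frac12(|A|-1)+|C|+1$. Averaging outdegrees over $B$ gives $\delta\le\frac12(|B|-1)+|C|+1$. Hence
$$2\delta\le s/2+2t+2q+1.\tag{17}$$
Six times (16) plus twice (17) yields
$$16\delta\le7(s+t)+16q-4\le7(n-1)+9\mu-4 .$$
This contradicts $16\delta=7(n-1)+9\mu$, and the proof is complete. ∎

**Remark.** The graphs of Section 2 have tilings missing only three vertices. So the semidegree threshold for *almost* perfect tilings may be lower than $8n/17$, and could still be $4n/9$. That question remains open.
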